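\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\sat}{\mathrm{sat}}

\title{Powers of radical ideals of quadrics with a linear resolution}
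\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a radical ideal generated by quadrics has a linear free resolution, then so have all its powers. This was known for monomial ideals and for rational normal scrolls. The result extends to the products of the powers with ideals of linear forms that contain the given ideal. We find a primary decomposition of all these products and show that they are integrally closed. In characteristic $0$ the Rees algebra of the ideal has rational singularities, and is therefore Cohen--Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field and $R$ a standard graded polynomial ring over $K$. A homogeneous ideal has \emph{linear powers} if each of its powers has a linear resolution. The classical example is the ideal of maximal minors of a generic matrix. Bruns and Conca \cite{BC1} extended this example to all products of northeast ideals of maximal minors. These products have linear resolutions, they are integrally closed with an explicit primary decomposition, and their multi-Rees algebra is normal, Cohen--Macaulay and Koszul. In \cite{BC2} the same authors point out that linear resolutions of products, good primary decompositions and good Rees algebras tend to occur together.

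One would like to know when these properties are forced by the resolution of the ideal itself. In general they are not. Terai (see \cite{C1}) and Sturmfels \cite{St} found radical ideals generated by cubics that have a linear resolution while their squares do not. Conca \cite{C2} found such an ideal generated by quadrics, but it is not radical. In low degree the following positive results are known.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item Every product of ideals generated by linear forms has a linear resolution.
\item A monomial ideal generated by quadrics has linear powers if it has a linear resolution.
\item The ideal of a rational normal scroll has linear powers.
\end{enumerate}
\end{theorem}

Part (1) is due to Conca and Herzog \cite{CH}, and part (2) to Herzog, Hibi and Zheng \cite{HHZ}. See Ficarra \cite{F} for another proof of (2) and for products with a monomial prime. Part (3) was proved by Conca \cite{C1} for curves and by Bruns, Conca and Varbaro \cite{BCV} in general. The Rees algebras of scrolls were determined by Conca, Herzog and Valla \cite{CHV} in the balanced case and by Sammartano \cite{Sa} in general. Nguyen and Vu \cite{NV} studied the powers of ideals that define fiber products over $K$.

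The counterexamples leave open the class of radical ideals generated by quadrics. By a theorem of Eisenbud, Green, Hulek and Popescu \cite{EGHP}, such an ideal has a linear resolution exactly when it defines a union of varieties of minimal degree that are glued along linear subspaces in a tree-like way. Squarefree monomial ideals and scrolls are two extreme cases. The whole class has continuous moduli, since one may glue new components to an arbitrary arrangement of linear subspaces of a given component. Our goal is to settle the problem for this class.

\begin{theorem}\label{main}
Let $I\neq0$ be a radical ideal that is generated by quadrics and has a linear resolution. Let $P_1,\dots,P_s$ be ideals generated by linear forms and containing $I$, where $s\ge0$. For $k\ge0$ set $J=I^kP_1\cdots P_s$.
\begin{enumerate}
\item $J$ has a linear resolution. In particular, $I$ has linear powers.
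\item $J$ is integrally closed and has the primary decomposition
$$
J=\bigcap_{P}\bigl((I+P^2)^kP^{e_P}R_P\cap R\bigr),\qquad e_P=|\{j:P_j\subset P\}|.
$$
Here $P$ runs through the minimal primes of $I$ and an explicit finite set of ideals of linear forms that does not depend on $k$.
\item The multi-Rees algebra of $I,P_1,\dots,P_s$ is normal.
\item In characteristic $0$ the Rees algebra and the fiber ring of $I$ have rational singularities. In particular, they are Cohen--Macaulay.
\end{enumerate}
\end{theorem}

By the examples above, neither ``radical'' nor ``quadrics'' can be omitted in (1). The Koszul property in \cite{BC1} has no counterpart here. For instance, the three minimal primes of $(xy,xz,yz)$ have a multi-fiber ring defined by a cubic \cite{BC2}.

No straightening law is available for our ideals. We follow the scheme of Conca and Herzog \cite{CH}, developed further by Derksen and Sidman \cite{DS}, in which a general hyperplane section reduces (1) to a statement on one graded component of $J^{\sat}/J$. We prove that statement by two operations on the tree. A linear component at an end of the tree defines a grading, and the grading enlarges the annihilator of a given element of $J^{\sat}/J$. If this process gets stuck, and $J$ is not extended from fewer variables, then there is a nonlinear component whose gluing spaces all lie in one of its tangent spaces. We break such a component into two by the classical degeneration associated with an inner projection. The main technical result, Proposition \ref{flat}, says that this can be done without changing the Hilbert polynomial of $J$.

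In the last two sections we derive (2)--(4) from (1). This is possible because the class of varieties under consideration is closed under passage to tangent cones.

\section{Small cones, trees and linearization}

Let $V$ be a finite dimensional vector space, $R=K[V]$, and $\mm$ the irrelevant maximal ideal. We work with affine cones $X\subset V$, always closed and reduced, and write $I(X)$ for the vanishing ideal. Following \cite{EGHP} we call $X$ \emph{small} if $\reg I(X)\le2$. We set $\reg 0=-\infty$, so that the cones $0$ and $V$ are both small.

Let $J^{\sat}=J:\mm^\infty$. If $\reg J\le d$, then in all degrees $\ge d$ the ideal $J$ agrees with $J^{\sat}$ and its Hilbert function agrees with its Hilbert polynomial.

An irreducible cone $Z$ with linear span $W$ has \emph{minimal degree} if $\deg Z=\codim_WZ+1$. Linear subspaces, including $0$, are such cones. The others are classified by the theorem of del Pezzo and Bertini \cite{EH}. The singular locus of a nonlinear cone $Z$ of minimal degree is a linear subspace $S$, called the \emph{vertex}. The cone is invariant under translation by $S$, and $Z/S\subset W/S$ is the affine cone over a smooth quadric, a smooth rational normal scroll or the Veronese surface in $\bP^5$.

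The tangent space $T_pZ$ at a smooth point $p$ is a linear subspace of $W$. It contains $S$ and every linear subspace of $Z$ through $p$.

\begin{definition}
A \emph{tree of cones} in $V$ consists of a finite tree, a cone $X_i$ of minimal degree with span $V_i\subset V$ for each node $i$, and a linear subspace $L_e\subset X_i\cap X_j$ for each edge $e=\{i,j\}$. We require that
$$
0\to\bigoplus_eL_e\to\bigoplus_iV_i\to V
$$
is exact, where $L_e$ is mapped to $V_i$ and $V_j$ with opposite signs. The $X_i$ are the \emph{members} of the tree. The vertex of a nonlinear member $X_i$ is denoted by $S_i$.
\end{definition}

Thus a linear map on $\sum V_i$ is the same as a collection of linear maps on the $V_i$ that agree on the $L_e$. The \emph{branches} at a node are the connected components that remain after its removal.

\begin{lemma}\label{tree}
In a tree of cones the following hold.
\begin{enumerate}
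\item The spans of the two halves into which an edge $e$ divides the tree intersect in $L_e$. In particular $V_i\cap V_j\subset L_e$ for every edge $e$ on the path from $i$ to $j$.
\item For each $i$ there is a linear retraction $\pi_i:V\to V_i$ that maps the span of the branch attached by an edge $e$ onto $L_e$, for all edges $e$ at $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector in both spans gives an element of the kernel of $\bigoplus V_i\to V$. Write this element as the image of an element of $\bigoplus L_e$ and sum its coordinates over one half. This proves (1). For (2), glue the identity of $V_i$ to retractions of the spans of the branches onto the $L_e$.
\end{proof}

\begin{theorem}[{\cite[Theorem 0.4]{EGHP}}]\label{eghp}
A cone is small if and only if it is the union of the members of a tree of cones. One can take the members to be the irreducible components.
\end{theorem}

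In \cite{EGHP} the condition reads as follows: the components have minimal degree and can be numbered in such a way that
$$
(X_1\cup\dots\cup X_{i-1})\cap X_i=(V_1+\dots+V_{i-1})\cap V_i\qquad\text{for all }i>1.
$$
This linear space lies in some $X_j$ with $j<i$, and joining $i$ to $j$ gives the tree. Conversely, suppose a tree of cones is given. A member contained in another one equals an adjacent $L_e$, and it is removed by contracting $e$. After these contractions, every numbering with connected initial segments satisfies the condition by Lemma \ref{tree}.

Let $X$ be the union of a tree of cones and $x\in X$. By Lemma \ref{tree} the members through $x$ form a subtree, and $x\in L_e$ for all its edges. In this subtree replace each member that is smooth at $x$ by its tangent space at $x$, and keep the $L_e$. The result is again a tree of cones. We denote its union by $X^x$ and its span by $V^x$. Every member is invariant under translation by $Kx$, so $X^x/Kx$ is also the union of a tree of cones.

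\begin{lemma}\label{linearize}
There is an automorphism of the formal neighborhood of $x$ in $V$ that maps each member through $x$ to the corresponding member of $X^x$. It is the identity on every linear subspace of $X$ through $x$, and on $V_j$ whenever $X_j$ is singular at $x$. It is already defined on the henselization.
\end{lemma}

\begin{proof}
Suppose that $X_i$ is smooth at $x$, and write $V_i=T\oplus N$ with $T=T_xX_i$. Near $x$ the cone $X_i$ is the graph of an algebraic power series $\gamma:(T,x)\to(N,0)$ of order $\ge2$. It vanishes on every linear subspace of $X_i$ through $x$. Let $\rho:V\to T$ be $\pi_i$ followed by the projection along $N$. Then $\mathrm{id}-\gamma\circ\rho$ is an automorphism that maps $X_i$ to $T$.

If a branch at $i$ has a member through $x$, then its edge $e$ satisfies $x\in L_e$, and $\rho$ maps the span of the branch into $L_e$. Hence the automorphism is the identity on this span. It is also the identity on the linear subspaces of $X_i$ through $x$. Now compose these automorphisms over all members that are smooth at $x$.
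\end{proof}

In general $V^x\ne V$. The following formula takes care of the linear equations of $V^x$.

\begin{lemma}\label{coeff}
Let $\fa,\fp_1,\dots,\fp_e$ be ideals of a ring $A$ with $\fa\subset\fp_i$ for all $i$, and let $\eta$ be a list of indeterminates. The coefficient ideal of a monomial of degree $j$ in
$$
(\eta,\fa)^k(\eta,\fp_1)\cdots(\eta,\fp_e)\subset A[\eta]
$$
is $\fa^{k-j}\fp_1\cdots\fp_e$ if $j\le k$. If $j\ge k$, it is the coefficient ideal of a monomial of degree $j-k$ in $(\eta,\fp_1)\cdots(\eta,\fp_e)$.
\end{lemma}

\begin{proof}
The coefficient ideal is the sum of the products obtained from $\fa^k\fp_1\cdots\fp_e$ by omitting at most $j$ factors. Such a product can only grow if a factor $\fa$ is omitted in place of a factor $\fp_i$.
\end{proof}

\section{Linear resolutions}

A hyperplane section of $X$ need not span the hyperplane. For this reason we prove a slightly more general form of Theorem \ref{main}(1).

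\begin{theorem}\label{reg}
Let $X\subset V$ be a small cone, and let $\Lambda_1,\dots,\Lambda_s$ be linear subspaces contained in $X$. Set
$$
I=I(X)\cap\mm^2,\qquad P_j=I(\Lambda_j),\qquad \Pi=P_1\cdots P_s,\qquad J=I^k\Pi .
$$
Then $\reg J\le d$, where $d=2k+s$.
\end{theorem}

Since $J\subset\mm^d$, the theorem says that $J$ has a linear resolution. Let $\delta(X)=\sum_i(\deg X_i-1)$. The nonlinear members of a tree of cones are exactly the nonlinear irreducible components of its union. Hence $\delta(X)$ does not depend on the tree.

\begin{definition}
A nonlinear member $X_i$ is \emph{breakable} if it has a smooth point $p$ such that $T_pX_i$ contains $L_e$ for every edge $e$ at $i$, and also contains every $\Lambda_j$ that lies in $X_i$.
\end{definition}

\begin{proposition}\label{break}
Assume that Theorem \ref{reg} holds for spaces of dimension less than $\dim V$. Suppose that $X$ spans $V$ and has a breakable member. Then for each $k$ there is a small cone $X_\circ$ that spans $V$, contains all $\Lambda_j$, and has the following properties:
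\begin{enumerate}
\item $\delta(X_\circ)=\delta(X)-1$;
\item $J_\circ=I(X_\circ)^k\Pi$ has the same Hilbert polynomial as $J$;
\item $\dim (J_\circ)_e\le\dim J_e$ for all $e$.
\end{enumerate}
\end{proposition}

The proposition will be proved in the next section.

\begin{proof}[Proof of Theorem \ref{reg}]
We use induction on the triple $(\dim V,d,\delta(X))$, ordered lexicographically. The case $k=0$ is Theorem \ref{known}(1). So let $k\ge1$. The cases $X=0$ and $X=V$ are then trivial and we exclude them. We fix a tree whose members are the irreducible components of $X$, and set $H=J^{\sat}/J=H^0_\mm(R/J)$.

\emph{Step 1: a hyperplane section.} Let $h$ be a general linear form and $\bar R=R/(h)$. It is a nonzerodivisor modulo $I(X)$, so $\reg I(X)\bar R\le2$. By Bertini's theorem $I(X)\bar R$ defines a reduced, possibly empty, projective scheme. Therefore $\bar X=X\cap\{h=0\}$ is small and $I\bar R=I(\bar X)\cap\mm^2\bar R$. By induction $\reg J\bar R\le d$, that is, $H^i_\mm(\bar R/J\bar R)_e=0$ for $e\ge d-i$.

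The kernel of multiplication by $h$ on $R/J$ has finite length. The long exact sequence of local cohomology now gives
\begin{equation}\label{section}
H^i_\mm(R/J)_e=0\quad(i\ge1,\ e\ge d-i),\qquad H_e=hH_{e-1}\quad(e\ge d).
\end{equation}
So it is enough to prove that $H_d=0$, and this follows if $\mm H_{d-1}=0$.

Omitting a factor $P_j$ from $J$ gives an ideal of regularity $\le d-1$, by induction. This ideal contains $(J^{\sat})_{d-1}$, and therefore
\begin{equation}\label{kill}
(P_1+\dots+P_s)H_{d-1}=0 .
\end{equation}

\emph{Step 2: an additional grading.} In each of the following two situations we choose a linear form $y$, a vector $p$ with $y(p)=1$, and an ideal $P\supset I$ of linear forms.
\begin{enumerate}
\item[(a)] $X$ does not span $V$. We let $y$ vanish on $X$ and set $P=\mm$.
\item[(b)] $X$ spans $V$, and $i$ is a leaf such that $X_i$ is linear and contains none of the $\Lambda_j$. We let $y$ vanish on all other members, take $p\in X_i$, and set $P=I(X_i)$. This is possible by Lemma \ref{tree}(1).
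\end{enumerate}
Write $R=B[y]$, where $B$ is generated by the linear forms vanishing at $p$. In both cases $y\in P_j$ for all $j$, and
$$
I=(I\cap B)R+yP .
$$
Hence $J$ and $H$ are graded by the degree in $y$. Write $H_{d-1}=H'\oplus H''$, where $H'$ has $y$-degree $0$ and $H''$ is the part of positive $y$-degree. We claim that
\begin{equation}\label{split}
\mm H'=0\qquad\text{and}\qquad PH''=0 .
\end{equation}

The ideal $I^{k-1}P\Pi$ contains $J$ and has regularity $\le d-1$ by induction. Thus it contains $(J^{\sat})_{d-1}$. Since $yP\subset I$, we get $yH_{d-1}=0$. Next, $X\cap\{y=0\}$ is the union of a tree of cones, and $J\cap B$ is the product that the theorem associates with this cone in the hyperplane $y=0$. So $\reg(J\cap B)\le d$ by induction, and the linear forms of $B$ annihilate $H'$. This proves the first equation.

Every element of $J$ that is divisible by $y$ lies in
$$
yPI^{k-1}\Pi+yJ+\sum_j yI^k\prod_{l\neq j}P_l .
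$$
This ideal is contained in $yI^{k-1}\Pi$ because $I\subset P_j$. Therefore $J:y\subset I^{k-1}\Pi$. If $yg\in(J^{\sat})_{d-1}$, then $g$ has degree $d-2$ and lies in the saturation of $I^{k-1}\Pi$. By induction $g\in I^{k-1}\Pi$, and so $Pyg\subset J$. This proves the second equation.

In situation (a) the theorem follows from \eqref{split}. From now on $X$ spans $V$.

\emph{Step 3: there is a breakable member.} Let $J_\circ$ be given by Proposition \ref{break}. By induction $\reg J_\circ\le d$, so $\dim(J_\circ)_d$ is the value at $d$ of the common Hilbert polynomial. By \eqref{section} the same is true for $\dim(J^{\sat})_d$. Hence
$$
\dim (J^{\sat})_d=\dim(J_\circ)_d\le\dim J_d,
$$
and $H_d=0$.

\emph{Step 4: no member is breakable.} Consider the subspaces $U$ that are intersections of all $\Lambda_j$ and some of the $V_l$, the empty intersection being $V$. We show by induction on $\dim U$ that
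$$
f\in H_{d-1},\quad I(U)f=0\quad\Longrightarrow\quad\mm f=0 .
$$
In view of \eqref{kill} this will finish the proof. There is nothing to show for $U=0$, so let $U\ne0$.

Suppose first that $U\subset V_i$ for all $i$. The tree has an edge or $s\ge1$, since otherwise $X$ itself would be breakable. Thus $U$ lies in all $L_e$, all $\Lambda_j$ and all $X_i$. A nonlinear member that is smooth at a point of $U$ would be breakable. Hence $U\subset S_i$ for all nonlinear members. It follows that $X$ and the $\Lambda_j$ are invariant under translation by $U$. So $J$ is extended from $K[V/U]$, and $H=0$.

Otherwise the tree has an edge, and by Lemma \ref{tree}(1) there is a leaf $i$ with $U\not\subset V_i$. In particular $X_i$ contains none of the $\Lambda_j$. A single linear subspace of a nonlinear cone of minimal degree always lies in the tangent space at some smooth point. Since $X_i$ is not breakable, it must be linear, and we are in situation (b).

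Either $U=V$, or $U$ lies in some $V_l$ with $l\ne i$, and then $y\in I(U)$. In both cases $I(U)$ is graded by the degree in $y$. So it annihilates both components $f'\in H'$ and $f''\in H''$ of $f$. By \eqref{split} we have $\mm f'=0$, and $f''$ is annihilated by $I(U)+P=I(U\cap V_i)$. Since $\dim(U\cap V_i)<\dim U$, we conclude that $\mm f''=0$.
\end{proof}

\section{Breaking a component}

We first degenerate a single cone $Z\subset W$. The degeneration must be in general position with respect to the rest of the tree. To express this, we call a \emph{test module} a pair consisting of a linear surjection $\rho:U\to W$ and a finitely generated $K[U]$-module. Every sequence counts as regular on the zero module.

For an ideal $Q\subset K[W][t]$ and $c\in K$, let $Q_c\subset K[W]$ be obtained by setting $t=c$, and let $Z_c$ be its zero set.

\begin{lemma}\label{family}
Let $Z$ be a nonlinear cone of minimal degree with span $W$ and vertex $0$. Let $p\in Z$, $p\neq0$, and set $C=Z\cap T_pZ$. Given finitely many test modules, there is an ideal $Q\subset K[W][t]$, generated by quadratic forms over $K[t]$, with the following properties.
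\begin{enumerate}
\item For $c\ne0$ one has $Q_c=I(g_cZ)$, where $g_c\in\GL(W)$ is the identity on $T_pZ$.
\item $Q_0=I(Z'\cup T)$. Here $Z'\supset C$ is a cone of minimal degree that spans a hyperplane $W'$, with $\deg Z'=\deg Z-1$. Moreover $T\not\subset W'$ is a linear subspace with $T\cap W'\subset Z'$.
\item If $x\notin C$, then $t$ is a nonzerodivisor modulo every power of $Q$, locally at $(x,0)$.
\item Let $x\in C$, $x\ne0$. Then the local ring at $(x,0)$ has a regular system of parameters consisting of $t$, functions $v_0,\dots,v_l$ that vanish on $C\times\bA^1$ near $(x,0)$, and a list $u$ of functions independent of $t$, such that locally either $Q=(v_0,\dots,v_l)$ or
\begin{equation}\label{normalform}
Q=I_2\begin{pmatrix}t&w_1&\cdots&w_r\\ v_0&v_1&\cdots&v_r\end{pmatrix}+(v_{r+1},\dots,v_l).
\end{equation}
In the second case $w_1,\dots,w_r$ belong to $u$ and form a regular sequence on each test module at each point of $\rho^{-1}(x)$.
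\end{enumerate}
\end{lemma}

\begin{proof}
In each case $g_c$ multiplies one coordinate $y$ by $c$. This coordinate vanishes on $T_pZ$, and $W'=\{y=0\}$. The ideal $Q_0$ will have the form $I'+yI(T)$, where $I'\subset I(T)$ defines $Z'$ in $W'$ and both ideals have generators not involving $y$. Hence $Q_0=(I',y)\cap I(T)$, and (1) and (2) can be read off from the equations.

Both $Z'$ and $T$ will have the same codimension $h$ as $Z$. If $Q$ is generated by $h$ elements at $(x,0)$ with $x\in Z_0$, then these elements and $t$ form a regular sequence, and the assertion of (3) holds at $x$. If in addition $Z_0$ is smooth at $x$, they can be taken as $v_0,\dots,v_l$ in (4), because $C\subset Z_c$ for all $c$.

\emph{Quadrics.} Let $q$ be the equation of $Z$ and $b$ its polar bilinear form. For $p'\in Z$ with $b(p,p')=1$ we split off the hyperbolic plane spanned by $p$ and $p'$. This gives $q=yz+q'$, where $y=b(p,\cdot)$, $z=b(p',\cdot)$, and $q'$ is a form in the remaining coordinates. Set $Q=(yz+tq')$. Then
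$$
Z'=\{y=0\},\qquad T=\{z=0\},\qquad C=\{y=q'=0\}.
$$
Only (4) at points with $z(x)=0$ requires an argument. There $dq'\ne0$, since $Z$ is smooth at $x$. So \eqref{normalform} holds with $w_1=z$, $v_0=-y$ and $v_1=q'$.

For each associated subvariety of a test module whose image meets $Z\setminus\{0\}$, choose a point $x'$ in the intersection. The linear forms $b(\cdot,x')$ are nonzero, so we can choose $p'$ outside their zero sets. Then $z$ is a nonzerodivisor where required.

\emph{The Veronese surface.} Here $Z$ consists of the symmetric $3\times3$ matrices $(x_{ij})$ of rank $\le1$. We may assume that $x_{33}$ is the only nonzero coordinate of $p$. Then $C=Kp$. Set $y=x_{11}$, and let $Q$ be generated by the $2$-minors of the last two rows and by
$$
yx_{ij}-tx_{1i}x_{1j},\qquad 2\le i\le j\le3 .
$$
Then $Z'$ is the cone over a cubic scroll and $T=\{x_{22}=x_{23}=x_{33}=0\}$. Where $y\ne0$, the three displayed forms generate $Q$. Where row $i\in\{2,3\}$ is nonzero, $Q$ is generated by $yx_{ii}-tx_{1i}^2$ and two of the minors. Finally, the nonzero points of $C$ are smooth points of $Z_0$.

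\emph{Scrolls.} There are integers $1\le a_1\le\dots\le a_n$ and coordinates $x_{ji}$, with $1\le j\le n$ and $0\le i\le a_j$, in which $Z$ is parametrized by
$$
x_{ji}=\lambda_j\sigma^{a_j-i}\tau^i .
$$
Its ideal is generated by the $2$-minors of the matrix with columns $(x_{j,i-1},x_{ji})^{\mathsf T}$. We may assume that $\tau=0$ at $p$. If $a_n=1$, we may also assume that $\lambda_n=0$ at $p$. Then $y=x_{n,a_n}$ vanishes on $T_pZ$. Consequently
\begin{equation}\label{C}
\tau=0\quad\text{or}\quad\lambda_n=0\qquad\text{at every point of }C.
\end{equation}

Set $z=x_{n,a_n-1}$, and let $N$ be the matrix without its last column $(z,y)^{\mathsf T}$. We define $Q$ by the $2$-minors of the matrix obtained by appending the column $(tz,y)^{\mathsf T}$ to $N$. Then $Z'$ is defined in $W'$ by $I_2(N)$, and $T$ is defined by the first row of $N$. Wherever $y\ne0$ or $N\neq0$, the ideal $Q$ is generated by $h$ elements. A point of $C$ outside $T$ is a smooth point of $Z_0$. Two kinds of points remain.

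(i) Let $x\in C\cap T$ and $N(x)\ne0$. At $x$ we have $\sigma=0$ and $\tau\ne0$. By \eqref{C}, $y$ and $z$ vanish on $C$ near $x$, and $x_{j,a_j}\ne0$ at $x$ for some $j<n$. Set $w_1=x_{j,a_j-1}/x_{j,a_j}$. The cone $Z'$ is smooth at $x$, with local coordinates $w_1$, $z$ and $x_{i,a_i}$, $i<n$. Let $v_2,\dots,v_l$ be its local equations in $W'$. Then $Q=(tz-w_1y,v_2,\dots,v_l)$. This is \eqref{normalform} with $v_0=y$ and $v_1=z$.

(ii) Let $x\neq0$, $y(x)=0$ and $N(x)=0$. Then $z(x)\ne0$. So $z$ does not occur in $N$, which means that all $a_j=1$. The point $x$ lies in $C$, and by \eqref{C} all $x_{j1}$ vanish on $C$ near $x$. We obtain \eqref{normalform} with $r=l=n-1$, $v_0=y/z$, $w_j=x_{j0}$ and $v_j=x_{j1}$.

It remains to adapt the coordinates to the test modules. First replace $\sigma$ by $\sigma+\gamma\tau$. This replaces $x_{j,a_j-1}$ by $x_{j,a_j-1}+\gamma x_{j,a_j}$. For general $\gamma$ the new form does not vanish identically on any associated subvariety on which $x_{j,a_j}$ is nonzero. This is what (i) requires.

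If all $a_j=1$, we then replace $\lambda_j$ by $\lambda_j+\gamma_j\lambda_n$ for $j=1,\dots,n-1$, choosing the $\gamma_j$ successively outside finite sets. The forms $x_{j0}+\gamma_jz$ are then a regular sequence on each test module over the open set $z\ne0$. They remain nonzero on the finitely many subvarieties just considered, so the requirement in (i), where $\lambda_n=0$, is still met. Neither substitution affects our assumptions on $p$.
\end{proof}

Now let $X$ be the union of a tree of cones that spans $V$. Suppose that the member $Z=X_i$ is breakable at $p$. Write $W=V_i$, $S=S_i$ and $C=Z\cap T_pZ$, and let $Y$ be the union of the other members, possibly empty. We apply Lemma \ref{family} to $Z/S$, and use the same letters $Z_c$, $Z'$, $T$, $W'$ for the preimages in $W$. We extend $Q$ to $R[t]$ by means of
$$
\rho:V\xrightarrow{\pi_i}W\to W/S .
$$
The retraction $\pi_i$ maps $Y$ and all $\Lambda_j$ into $C$. Hence $Q$ is contained in $I(Y)R[t]$ and in all $P_jR[t]$. We set $I^\flat=I(Y\cup W)$ and
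\begin{equation}\label{total}
\cI=I^\flat R[t]+Q=I(Y)R[t]\cap\bigl(I(W)R[t]+Q\bigr),\qquad \cJ=\cI^k\Pi .
\end{equation}
The second expression for $\cI$ follows from the modular law. For the same reason $\cI$ specializes at $t=c$ to the ideal of $Y\cup Z_c$.

For $c\ne0$ the map $g_c$ extends to an automorphism of $V$ that is the identity on $Y$ and on the $\Lambda_j$. So the specialization of $\cJ$ at $c$ has the Hilbert function of $J$.

For $c=0$ we obtain $X_\circ=Y\cup Z'\cup T$. It is the union of a tree of cones: replace $Z$ by $Z'$ and attach $T$ along $T\cap W'$. This cone spans $V$, contains the $\Lambda_j$, and has $\delta(X_\circ)=\delta(X)-1$.

Let $\Theta$ be the $K[t]$-torsion of $R[t]/\cJ$. Each graded component of $R[t]/\cJ$ is a finite $K[t]$-module whose fibers over $c\neq0$ have constant dimension. Thus $\Theta$ is supported on $t=0$, and
\begin{equation}\label{defect}
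\dim J_e-\dim(J_\circ)_e=\dim(\Theta/t\Theta)_e .
\end{equation}

We say that a statement holds for \emph{general} $Q$ if there is a finite set of test modules such that it holds whenever $Q$ satisfies Lemma \ref{family} for this set. Finitely many such statements can be achieved simultaneously. By \eqref{defect}, Proposition \ref{break} is a consequence of the next result.

\begin{proposition}\label{flat}
Assume that Theorem \ref{reg} holds for spaces of dimension less than $\dim V$, and fix $k$. Then $\Theta$ has finite length for general $Q$. If Theorem \ref{reg} also holds for $V$, then $\Theta=0$ for general $Q$.
\end{proposition}

\begin{proof}
The second assertion follows from the first. Indeed, $J$ and $J_\circ$ then have the same Hilbert polynomial, lie in $\mm^d$, and have regularity $\le d$. So their Hilbert functions agree, and \eqref{defect} gives $\Theta=0$.

For the first assertion we use induction on $\dim V$. We must show that $t$ is a nonzerodivisor modulo $\cJ$ at each point $(x,0)$ with $x\ne0$.

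\emph{Case 1: $x\notin C$.} If $x\notin W$, then locally $\cI=I(Y)R[t]$, and $\cJ$ is extended from $R$. If $x\in W$, then $x$ lies neither on $Y$ nor on any $\Lambda_j$. So locally $\cJ=(I(W)+Q)^k$. The residue class ring is a direct sum of residue class rings of $K[W][t]$ by powers of $Q$, and Lemma \ref{family}(3) applies.

\emph{Case 2: $x\in C\setminus S$.} We include the modules $R/(I^\flat)^b\Pi$, $0\le b\le k$, with the map $\rho$, among the test modules. Take the parameters $t,v,u$ of Lemma \ref{family}(4). Enlarge $u$ to obtain a regular system of parameters of $V\times\bA^1$ at $(x,0)$, by adding coordinates on $S$ and linear forms $\xi$ that generate $I(W)$. The completed local ring is $O=B[[t,v]]$, where $B=K[[u]]$.

The functions $v$ vanish on $Y\times\bA^1$. Hence $B$ maps onto the completed local ring of $Y$ at $x$, which is zero if $x\notin Y$. If $\fa$ is the kernel, then $I(Y)O=(v,\fa)O$. In the same way $P_jO=(v,\fp_j)O$ with ideals $\fp_j\subset B$. It follows that
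$$
I^\flat O=(\xi)(v)O+(\fa\cap\xi B)O .
$$
Let $w$ be the list $w_1,\dots,w_r$ of \eqref{normalform}, or the empty list if $Q=(v)$. Then $QO$ is generated by elements of $K[t,w][v]$ that are linear in $v$. These generators define ideals in the ring $D=B[t][v]$, graded by the degree in $v$, and we keep their names. Since $O$ is flat over $D$, it is enough to show that $t$ is a nonzerodivisor on each $(D/\cJ)_j$.

The ideals $I^\flat$ and $P_j$ are built from $(v)$ and ideals of $B$. Therefore
$$
\bigl((I^\flat)^b\Pi\bigr)_j=\fg_{b,j}D_j
$$
with ideals $\fg_{b,j}\subset B$. We need two facts about them. First, the elements of positive degree in $(I^\flat)^b\Pi$ lie in $(v)(I^\flat)^{b-1}\Pi$, because $I^\flat$ is contained in each of $P_1,\dots,P_s$. Hence
$$
\fg_{b,j}\subset\fg_{b-1,j-1}\qquad\text{for }b,j\ge1 .
$$
Second, $B/\fg_{b,j}$ is a direct summand of the $B$-module $O/(I^\flat)^b\Pi O$. By the choice of the test modules, $w$ is a regular sequence on it. So $B/\fg_{b,j}$ is flat over $K[w]$, by the local criterion of flatness.

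Fix $j$, and let $m=\min(j,k)$ and $E=K[t,w][v]_j$. For $0\le c\le m$ let $E_c\subset E$ be the component of degree $j$ of $Q^c$, and set $\fb_c=\fg_{k-c,j-c}$. Then
$$
E=E_0\supset\dots\supset E_m\supset E_{m+1}:=0,\qquad \fb_0\subset\dots\subset\fb_m .
$$
We take tensor products over $K[w]$. Since $\cJ=\sum_cQ^c(I^\flat)^{k-c}\Pi$ and $Q^c$ is generated in degree $c$, we have
$$
D_j=E\otimes B,\qquad \cJ_j=\sum_{c=0}^mE_c\otimes\fb_c .
$$
We claim that $\cJ_j$ is the kernel of the natural map
\begin{equation}\label{embed}
E\otimes B\to\bigoplus_{c=0}^m(E/E_{c+1})\otimes(B/\fb_c).
\end{equation}
It is contained in the kernel because of the two chains of inclusions. Conversely, suppose that $f$ is in the kernel and lies in $E_c\otimes B$, as it does for $c=0$. By flatness $(E_c/E_{c+1})\otimes(B/\fb_c)$ embeds into the summand with index $c$. Hence $f\in E_c\otimes\fb_c+E_{c+1}\otimes B$. We subtract the first part and continue with $c+1$. Since $E_{m+1}=0$, the claim follows.

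The powers of an ideal of maximal minors of a generic matrix are primary \cite[(9.18)]{BV}. So $t$ is a nonzerodivisor on each $E/E_{c+1}$. By flatness it is a nonzerodivisor on the target of \eqref{embed}, and hence on $(D/\cJ)_j$.

\emph{Case 3: $x\in S$.} The automorphism of Lemma \ref{linearize} is the identity on $W$ and on the $\Lambda_j$ through $x$. By the second expression in \eqref{total}, it transforms $\cJ$ into
$$
(\eta,\cI^x)^k\prod_{x\in\Lambda_j}(\eta,P_j^x).
$$
Here $\eta$ is a basis of the linear equations of $V^x$, the ideal $P_j^x$ defines $\Lambda_j$ in $V^x$, and $\cI^x\subset K[V^x][t]$ is the ideal \eqref{total} for $X^x$, formed with the same $Q$. Let $\Pi^x$ be the product of these $P_j^x$. By Lemma \ref{coeff} every coefficient ideal is either independent of $t$ or equal to $(\cI^x)^b\Pi^x$ for some $b\le k$.

These ideals are extended from the space $V^x/Kx$, in which $Z/Kx$ is a breakable member of $X^x/Kx$. This space has smaller dimension than $V$. By induction, the second assertion of the proposition applies to it. So the residue class rings of the coefficient ideals have no $K[t]$-torsion for general $Q$.

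Finally we need a choice of $Q$ that works for all $x\in S\setminus\{0\}$. Suppose that $x$ and $x'$ lie on the same members, the same vertices and the same $\Lambda_j$. Let $X_l$ be a member that is smooth at these points. Its two tangent spaces have equal dimension, and both contain the span of those $L_e$ and $\Lambda_j$ in $X_l$ that pass through $x$. Choose an isomorphism between them that is the identity on this span. Together with the identities on the spans of the singular members, these isomorphisms glue to an isomorphism $V^x\to V^{x'}$. It is the identity on $W$, and it identifies $\cI^x,\Pi^x$ with $\cI^{x'},\Pi^{x'}$. Thus only finitely many points $x$ must be considered.
\end{proof}

This completes the proof of Theorem \ref{reg} and of Theorem \ref{main}(1).

\section{Primary decomposition}

We return to the notation of Theorem \ref{main}. Let $X$ be the cone defined by $I$, with a tree whose members are its components, and let $\Lambda_j$ be the zero set of $P_j$. We call the subspaces $L_e$, $S_i$ and $\Lambda_j$ \emph{special}. Let $\cP$ consist of the minimal primes of $I$ and the ideals of all intersections of one or more special subspaces. Recall that $e_P$ is the number of indices $j$ with $P_j\subset P$.

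\begin{theorem}\label{primary}
One has
\begin{equation}\label{decomp}
I^kP_1\cdots P_s=\bigcap_{P\in\cP}\bigl((I+P^2)^kP^{e_P}R_P\cap R\bigr).
\end{equation}
Each ideal on the right is integrally closed, and it is $P$-primary unless it equals $R$.
\end{theorem}

\begin{proof}
The inclusion $\subset$ is clear. We claim that every associated prime $P$ of $R/J$ belongs to $\cP$ and satisfies
\begin{equation}\label{local}
(J:P^\infty)R_P\cap(I+P^2)^kP^{e_P}R_P=JR_P .
\end{equation}
The claim implies \eqref{decomp}. Indeed, suppose that $f\notin J$ lies in the intersection. A minimal prime $P$ of $J:f$ is associated to $R/J$, and $f$ contradicts \eqref{local}.

Choose a point $x$ of the zero set of $P$ that lies in a special subspace only if the whole zero set does. If $x$ lies in none, then it is a smooth point of $X$, and $J=I^k$ locally. In this case $P$ is a minimal prime of $I$, and \eqref{local} is obvious.

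Otherwise let $U$ be the intersection of the special subspaces through $x$. Then $I(U)\subset P$. By Lemma \ref{linearize} we may replace $X$ by $X^x$ in the completed local ring at $x$, without moving $U$ or the $\Lambda_j$ through $x$. These $\Lambda_j$ and $X^x$ are invariant under translation by $U$. So $J$ becomes an ideal extended from $K[V/U]$, and all its associated primes in the completion lie in the ideal of $U$. Hence $P=I(U)\in\cP$.

By faithful flatness it suffices to verify \eqref{local} for the corresponding ideals of $K[V/U]$. Write this ring as $A[\eta]$, where $A=K[V^x/U]$ has the irrelevant ideal $\nn$. Set $e=e_P$. Then $P$ becomes $(\eta,\nn)$, the ideal $I+P^2$ becomes $(\eta,\nn^2)$, and $J$ becomes
$$
(\eta,\fa)^k(\eta,\fp_1)\cdots(\eta,\fp_e).
$$
Here $\fa\subset\nn^2$ defines the small cone $X^x/U$, and the $\fp_i\supset\fa$ are generated by linear forms.

Let $\fc_j$ be the coefficient ideal of a monomial of degree $j$ in this product. By Lemma \ref{coeff}, the corresponding coefficient ideal of $(\eta,\nn^2)^k(\eta,\nn)^e$ is $\nn^{d_j}$, where
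$$
d_j=\max\{2(k-j)+e,\ k-j+e,\ 0\}.
$$
We must show that $(\fc_j:\nn^\infty)\cap\nn^{d_j}=\fc_j$. For $j\le k$ we have $\fc_j=\fa^{k-j}\fp_1\cdots\fp_e$, and Theorem \ref{reg} applies. For $j>k$ let $f$ belong to the left hand side, and let $\mu$ be a monomial of degree $j-k$ in $\eta$. Then $\mu f$ lies in $(\eta,\nn)^e$ and in the saturation of $(\eta,\fp_1)\cdots(\eta,\fp_e)$. By Theorem \ref{known}(1) it lies in this product. So $f\in\fc_j$ by Lemma \ref{coeff}, and the claim is proved.

For the last statement, write $(I+P^2)R_P=(\zeta)+P^2R_P$, where $\zeta$ is part of a regular system of parameters of $R_P$. Let $\nu$ be the monomial valuation with weight $2$ on $\zeta$ and weight $1$ on the other parameters. Then $(I+P^2)^kP^eR_P$ consists of the elements $f\in P^{k+e}R_P$ with $\nu(f)\ge2k+e$. Hence it is integrally closed and contains a power of $P$.
\end{proof}

Theorem \ref{main}(2) follows. Since the $P_j$ may be repeated, all products of powers of $I,P_1,\dots,P_s$ are integrally closed. This proves Theorem \ref{main}(3).

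\begin{example}
Attach three lines in independent directions to a conic, all at the same point. With $\fa=(u_1,u_2,u_3)\subset K[y,z,w,u_1,u_2,u_3]$, the ideal is
$$
I=(yz-w^2)+(y,w)\fa+(u_1u_2,u_1u_3,u_2u_3).
$$
The special subspaces are $0$ and the $z$-axis. Theorem \ref{primary} gives
$$
I^k=(yz-w^2,\fa)^k\cap\bigcap_{i<j}(y,w,u_i,u_j)^k\cap\bigl((y)+(w,\fa)^2\bigr)^k\cap\mm^{2k}.
$$
For $k=2$ the monomial $zu_1u_2u_3$ lies in all components except the one supported on the $z$-axis. So this embedded component cannot be omitted.
\end{example}

\section{The Rees algebra}

In this section $K$ has characteristic $0$. Let $\fa\ne0$ be an ideal sheaf on a smooth variety $M$. Choose a proper birational map $\pi:Y\to M$ such that $Y$ is smooth and $\fa\cO_Y=\cO_Y(-E)$ is invertible. The smooth variety $\Spec_Y\bigoplus_k\cO_Y(-kE)$ is proper and birational over $\Spec_M\bigoplus_k\fa^k$. Hence the Rees algebra of $\fa$ has rational singularities if and only if
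\begin{equation}\label{rational}
\pi_*\cO_Y(-kE)=\fa^k,\qquad R^i\pi_*\cO_Y(-kE)=0\qquad(i>0,\ k\ge0).
\end{equation}
We then call $\fa$ \emph{rational}. This property does not depend on $\pi$. It is local in the \'etale topology and is not affected by passing to a product with a smooth variety.

\begin{lemma}\label{addvar}
If $\fa$ is rational on $M$, then $(\fa,\eta)$ is rational on $M\times\bA^1$, where $\eta$ is the coordinate of $\bA^1$.
\end{lemma}

\begin{proof}
Choose $\pi$ such that $E$ has normal crossings. On $Y\times\bA^1$ the ideal $\fb=(\cO_Y(-E),\eta)$ is locally generated by $\eta$ and a monomial $\mu$ in local coordinates of $Y$. Its Rees algebra is locally the hypersurface $\mu T_1=\eta T_2$, which has normal toric singularities. So $\fb$ is rational. Moreover
$$
\fb^k=\bigoplus_{j\ge0}\cO_Y\bigl(-\max(k-j,0)E\bigr)\eta^j .
$$
By \eqref{rational} this sheaf has the direct image $(\fa,\eta)^k$ and no higher direct images. Composing with a resolution of $\fb$ proves the lemma.
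\end{proof}

\begin{theorem}\label{rees}
For every small cone $X\ne V$ the Rees algebra of $I(X)$ has rational singularities.
\end{theorem}

\begin{proof}
We use induction on $\dim V$. The case of a linear subspace is toric. By Lemma \ref{addvar} we may therefore assume that $X$ spans $V$. Then $I=I(X)$ is generated by quadrics.

At a point $x\ne0$ of $X$, Lemma \ref{linearize} identifies $I$ \'etale locally with $I(X^x)$. The latter is extended from $K[V/Kx]$, and so it is rational by induction. It follows that the ideal sheaf $\widetilde I$ on the projective space $\bP(V)$ of lines is rational.

Choose $\pi:Y\to\bP(V)$ and $E$ for this sheaf, and let $Y'=\Spec_Y\bigoplus_{e\ge0}\pi^*\cO(e)$. The variety $Y'$ is smooth, and it is proper and birational over $V$. Since the quadrics of $I$ generate $\pi^*\cO(2)(-E)$, we have
$$
I^k\cO_{Y'}=\bigoplus_{e\ge2k}\pi^*\cO(e)(-kE).
$$
This is an invertible ideal of $\cO_{Y'}$. By \eqref{rational} and the projection formula,
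$$
H^i(Y',I^k\cO_{Y'})=\bigoplus_{e\ge2k}H^i\bigl(\bP(V),\widetilde I^{\,k}(e)\bigr).
$$
Theorem \ref{reg} gives $\reg I^k\le2k$. So the right hand side equals $I^k$ for $i=0$ and vanishes for $i>0$. Thus $I$ is rational.
\end{proof}

If $I$ is generated by quadrics, its fiber ring $K[I_2]$ is a retract of its Rees algebra. By Boutot's theorem \cite{Bo} it has rational singularities as well. Since rational singularities are Cohen--Macaulay, the proof of Theorem \ref{main} is complete.

\begin{thebibliography}{99}

\bibitem{Bo} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}. Invent. Math. \textbf{88} (1987).

\bibitem{BC1} W. Bruns and A. Conca, \emph{Products of Borel fixed ideals of maximal minors}. arXiv:1601.03987.

\bibitem{BC2} W. Bruns and A. Conca, \emph{Linear resolutions of powers and products}. In: Singularities and computer algebra, Springer, 2017. arXiv:1602.07996.

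\bibitem{BCV} W. Bruns, A. Conca and M. Varbaro, \emph{Maximal minors and linear powers}. J. Reine Angew. Math. \textbf{702} (2015).

\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal rings}. Lecture Notes in Math. \textbf{1327}, Springer, 1988.

\bibitem{C1} A. Conca, \emph{Hilbert function and resolution of the powers of the ideal of the rational normal curve}. J. Pure Appl. Algebra \textbf{152} (2000).

\bibitem{C2} A. Conca, \emph{Regularity jumps for powers of ideals}. In: Commutative algebra, Lect. Notes Pure Appl. Math. \textbf{244}, Chapman \& Hall/CRC, 2006.

\bibitem{CH} A. Conca and J. Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}. Collect. Math. \textbf{54} (2003).

\bibitem{CHV} A. Conca, J. Herzog and G. Valla, \emph{Sagbi bases with applications to blow-up algebras}. J. Reine Angew. Math. \textbf{474} (1996).

\bibitem{DS} H. Derksen and J. Sidman, \emph{Castelnuovo--Mumford regularity by approximation}. Adv. Math. \textbf{188} (2004).

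\bibitem{EGHP} D. Eisenbud, M. Green, K. Hulek and S. Popescu, \emph{Small schemes and varieties of minimal degree}. Amer. J. Math. \textbf{128} (2006).

\bibitem{EH} D. Eisenbud and J. Harris, \emph{On varieties of minimal degree (a centennial account)}. In: Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc., 1987.

\bibitem{F} A. Ficarra, \emph{A new proof of the Herzog--Hibi--Zheng theorem}. Preprint, 2024.

\bibitem{HHZ} J. Herzog, T. Hibi and X. Zheng, \emph{Monomial ideals whose powers have a linear resolution}. Math. Scand. \textbf{95} (2004).

\bibitem{NV} H. D. Nguyen and T. Vu, \emph{Homological invariants of powers of fiber products}. Acta Math. Vietnam. \textbf{44} (2019).

\bibitem{Sa} A. Sammartano, \emph{Blowup algebras of rational normal scrolls}. Trans. Amer. Math. Soc. \textbf{373} (2020).

\bibitem{St} B. Sturmfels, \emph{Four counterexamples in combinatorial algebraic geometry}. J. Algebra \textbf{230} (2000).

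\end{thebibliography}

\end{document}
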